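\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{amsmath,amssymb,slashed}
\usepackage{jheppub}
\allowdisplaybreaks

\title{\boldmath Dispersive Bounds on Neutrino Magnetic Moments from $N_{\rm eff}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A magnetic moment of Dirac neutrinos populates the right-handed states in the early universe and is therefore constrained by $N_{\rm eff}$. The existing limits, about $2.7\times10^{-12}\mu_B$, leave out the production at the scale $M$ where the moment is generated, because it is model dependent. We show that this production is bounded from below by the moment itself. We assume flavor-universal diagonal moments, $M$ well above the electroweak scale, a reheating temperature well above $M$, and at most 124 degrees of freedom in the bath. Analyticity and the recent limit $\Delta N_{\rm eff}<0.107$ then give $\mu_\nu<1.0\times10^{-12}({\rm TeV}/M)^{3/2}\mu_B$, whatever the couplings of the new states. If their production cross sections do not exceed the perturbative size $1/(16\pi s)$, an unsubtracted dispersion relation lowers the coefficient to $1.2\times10^{-14}$. The first bound is stronger than the best astrophysical limit for $M>1.7$~TeV. The second is 40 times stronger than that limit already at $M=1$~TeV. Neither relies on the naturalness of neutrino masses.
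}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}

In the Standard Model (SM) with Dirac neutrino masses, neutrino magnetic moments (NMM) are of order $10^{-20}\mu_B$~\cite{Fujikawa}.\footnote{We use $\mu_B=296~{\rm GeV}^{-1}$, $v=246$~GeV, $s_W^2=1-c_W^2=0.231$ and $M_{\rm Pl}=1.22\times10^{19}$~GeV.} An observable value would require new particles.

Laboratory searches have reached about $6\times10^{-12}\mu_B$~\cite{XENON}. The tip of the red-giant branch gives $1.2\times10^{-12}\mu_B$ for the quadratic sum of all moments~\cite{Capozzi}, or $6.9\times10^{-13}\mu_B$ for each of three equal ones. A newer cluster sample suggests a sensitivity near $5\times10^{-13}\mu_B$, to which no confidence level has been attached~\cite{Gontcharov}. The strongest astrophysical limit for Dirac neutrinos, $\mu_{\nu_e}\lesssim4.8\times10^{-13}\mu_B$, follows from the absence of high-energy events from SN~1987A~\cite{Fiorillo}. Radiative corrections to the neutrino mass point to $\mu_\nu\lesssim10^{-14}\mu_B$~\cite{Bell}, but this argument does not apply if different contributions to the mass cancel.

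In cosmology, NMM produce right-handed neutrinos $\nu_R$, which add to the effective neutrino number $N_{\rm eff}$~\cite{Morgan,Elmfors}. Li and Xu~\cite{LiXu} computed the photon-mediated rate in thermal field theory and obtained $\mu_\nu<2.7\times10^{-12}\mu_B$ for flavor-universal diagonal moments. Carenza et al.~\cite{Carenza} solved the Boltzmann equation from an initial temperature of 100~GeV and found $2.6\times10^{-12}\mu_B$. Grohs and Balantekin~\cite{Grohs} added scattering on massive $W$ bosons. All three works use a pointlike photon vertex.

Three $\nu_R$ that decouple above the electroweak scale from a SM bath give $\Delta N_{\rm eff}=0.14$. Goldstein and Hill~\cite{Goldstein} have now obtained $\Delta N_{\rm eff}<0.107$ at 95\% C.L. As Li and Xu anticipated, a limit below $0.14$ changes the problem. The $\nu_R$ must then stay out of equilibrium, and their abundance is set at the scale $M$ where the vertex is resolved. Refs.~\cite{LiXu,Carenza} left this regime open because it depends on the ultraviolet (UV) completion.

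In this work we derive two lower bounds on the $\nu_R$ production in terms of $\mu_\nu$ and $M$, neither of which requires specifying the completion. The idea is that $\mu_\nu$ is the low-energy value of an analytic amplitude, while the $\nu_R$ abundance measures a norm of the same amplitude in the physical region. The resulting limits improve on Ref.~\cite{LiXu} by a factor of $2.7\,(M/{\rm TeV})^{3/2}$ for arbitrary couplings, and by about $230\,(M/{\rm TeV})^{3/2}$ for cross sections of perturbative size.

The tools are known from other contexts. We use the crossing-symmetric variables of Auberson and Khuri~\cite{AK}, revived by Sinha and Zahed~\cite{Sinha}, and the Szeg\H{o}-type inequality that Meiman and Okubo applied to form factors~\cite{Meiman,Okubo}. Our sum rule is an inelastic relative of the dimension-six sum rules of Refs.~\cite{Gu,Remmen}. Freeze-in through effective operators is treated in Refs.~\cite{Elahi,Caloni}, and $N_{\rm eff}$ constraints on other Dirac neutrino interactions in Refs.~\cite{Luo,Biswas}. What is new here is the use of analyticity to relate the $\nu_R$ abundance to $\mu_\nu$ beyond the range of the effective theory.

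Sec.~\ref{sec:tree} gives the tree-level rate and shows that its time integral depends on a UV cut. In Sec.~\ref{sec:disp} we remove the cut and derive the two inequalities. They are converted into NMM bounds in Sec.~\ref{sec:bounds}, and we conclude in Sec.~\ref{sec:conclusion}. The appendices treat a finite reheating temperature and check the sum rule in a one-loop model.

\section{$\nu_R$ production from tree-level dipole amplitudes}\label{sec:tree}

New physics well above the electroweak scale generates a NMM through the operators~\cite{Bell}
\begin{equation}\label{eq:lag}
{\cal L}\supset C_B\,\overline L\sigma^{\alpha\beta}\nu_R\,\tilde\Phi\,B_{\alpha\beta}
+C_W\,\overline L\sigma^{\alpha\beta}\nu_R\,\tau^a\tilde\Phi\,W^a_{\alpha\beta}+{\rm h.c.},
\end{equation}
where $\Phi$ is the Higgs doublet and $\tau^a$ are the Pauli matrices. As in Ref.~\cite{LiXu}, we take the $\nu_R$ interactions to be flavor diagonal and universal, and we write all formulae for one flavor. Matching to $\frac12\mu_\nu\overline{\nu_L}\sigma^{\alpha\beta}\nu_RF_{\alpha\beta}+{\rm h.c.}$ gives
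\begin{equation}\label{eq:match}
\mu_\nu=\sqrt2\,v\,|c_WC_B+s_WC_W|\,.
\end{equation}
The modulus includes a possible electric dipole moment. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:C}
C^2\equiv|C_B|^2+3|C_W|^2\geq\frac{\mu_\nu^2}{2v^2(c_W^2+s_W^2/3)}=0.591\,\frac{\mu_\nu^2}{v^2}\,.
\end{equation}

At energies above $v$, a $\nu_R$ is absorbed in three reactions related by crossing,
\begin{equation}\label{eq:channels}
(1)\ \ \nu_RV\to L\Phi\,,\qquad(2)\ \ \nu_R\overline\Phi\to LV\,,\qquad(3)\ \ \nu_R\overline L\to\Phi V\,,
\end{equation}
with $V=B,W^a$. Taking all momenta incoming, we define
\begin{equation}
s_1=(p_R+p_V)^2,\qquad s_2=(p_R+p_\Phi)^2,\qquad s_3=(p_R+p_L)^2 .
\end{equation}
Their sum vanishes, and $s_k$ is the squared center-of-mass energy $s$ of reaction $k$.

Up to a phase and the isospin matrix, the amplitude is $2C_V\,\overline u_L\slashed p_V\slashed\epsilon\,u_R$. Its square is $32|C_V|^2|(p_V\cdot p_L)(p_V\cdot p_R)|=8|C_V|^2|s_1s_2|$, and only one helicity of $V$ contributes. The isospin sums give 2 for $B$ and 6 for $W$, so that
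\begin{equation}\label{eq:amp-tree}
\sum|{\cal M}|^2=16\,|s_1s_2|\,C^2\,.
\end{equation}
Let $\sigma_R(s)$ be the cross section for absorbing a $\nu_R$, summed over all SM target states. The angular average of $|s_1s_2|/s^2$ equals $1/2$, $1/2$ and $1/6$ in the three channels. Hence
\begin{equation}\label{eq:sigma-tree}
\sigma_R^{\rm tree}=\frac{7}{6\pi}\,C^2s\,.
\end{equation}

For massless targets and Boltzmann statistics, the rate at momentum $p$ is
\begin{equation}\label{eq:rate}
\Gamma(p,T)=\int\frac{d^3k}{(2\pi)^3}\,e^{-k/T}\,\frac{s\,\sigma_R(s)}{2pk}
=\frac{T}{16\pi^2p^2}\int_0^\infty ds\,s\,\sigma_R(s)\,e^{-s/(4pT)} .
\end{equation}
In the second step we traded the angle for $s$ and integrated over $k>s/(4p)$. Eq.~\eqref{eq:sigma-tree} then gives
\begin{equation}\label{eq:rate-tree}
\Gamma^{\rm tree}=\frac{28}{3\pi^3}\,C^2\,p\,T^4\,.
\end{equation}
Unlike the photon-exchange rate $6.47\,\alpha\mu_\nu^2T^3$ of Ref.~\cite{LiXu}, this carries no factor of $\alpha$. At $p=4T$ it is about six times larger or more throughout the symmetric phase, $T>T_c\approx160$~GeV.\footnote{Ref.~\cite{Grohs} found a rate growing as $T^7$ for $T\gg m_W$, using the photon vertex alone and the vacuum $W$ mass. The gauge-invariant operators in Eq.~\eqref{eq:lag} give $T^5$.}

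Since the Hubble rate $H$ scales as $T^2$, the integral $\int\Gamma^{\rm tree}dt$ grows as the cube of the highest temperature. One could cut Eq.~\eqref{eq:sigma-tree} off at $s=M^2$ by hand. The result would only be a guess, because it is dominated by $s\sim M^2$, where operators of all dimensions contribute and may interfere destructively. We now replace this guess by inequalities.

\section{$\nu_R$ production beyond the effective vertex}\label{sec:disp}

\subsection{Method and assumptions}\label{sec:assume}

Lorentz and gauge invariance allow one spinor structure and one isospin structure for the helicities selected by Eq.~\eqref{eq:lag}. The full amplitudes are therefore obtained by replacing $C_V$ with form factors:
\begin{equation}\label{eq:amp}
\sum|{\cal M}|^2=16\,|s_1s_2|\left(|F_B|^2+3|F_W|^2\right),\qquad F_V(s_1,s_2,s_3)\big|_{s_k=0}=C_V\,.
\end{equation}
Other helicities and other final states add positive terms to $\sigma_R$. We make three assumptions.
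\begin{enumerate}
\item[(i)] The new thresholds in the channels~\eqref{eq:channels} lie at $s_k\geq M^2$, with $M\gg v$. We work to leading order in $v^2/M^2$ and in the couplings of $\nu_R$, which are linear in that field. The neutrino Yukawa coupling, SM radiative corrections, and loops of SM particles below $M$ are neglected. We return to such loops in Sec.~\ref{sec:light}.
\item[(ii)] The $F_V$ are analytic and polynomially bounded whenever at least one invariant obeys $|s_k|\leq M^2/2$ and none lies on the real half-line $[M^2,\infty)$. This is the fixed-$t$ analyticity commonly assumed in dispersive studies of effective theories~\cite{Adams,CaronHuot}.
\item[(iii)] The universe is radiation dominated and expands adiabatically below a temperature $T_R$. The number of degrees of freedom of the bath, $\nu_R$ excluded, obeys $g_\star(T)\leq g_R\equiv g_\star(T_R)$. The rate on SM targets is given by Eq.~\eqref{eq:rate}.
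\end{enumerate}
We first show that the $\nu_R$ abundance is controlled by one moment of $\sigma_R$, and then bound that moment. The results are collected in Tab.~\ref{tab:I}.

\subsection{Optical depth in the Boltzmann equation}

To leading order in its couplings, the distribution of $\nu_R$ at fixed comoving momentum obeys~\cite{Weldon}
\begin{equation}\label{eq:boltz}
\frac{df}{dt}=\Gamma\left[f_F(p/T)-f\right],\qquad f_F(x)=\frac1{e^x+1}\,.
\end{equation}
We neglect the heat lost by the bath to $\nu_R$, which changes $T$ by about one percent at most. Entropy conservation then makes $\bar T\equiv(g_\star/g_R)^{1/3}T$ inversely proportional to the scale factor, so that $\xi\equiv p/\bar T$ is constant. Since $\bar T\leq T$, we have $f_F(p/T)\geq f_F(\xi)$. For any initial abundance between zero and equilibrium, the final distribution therefore satisfies
\begin{equation}\label{eq:f}
f(\xi)\geq f_F(\xi)\left[1-e^{-\tau(\xi)}\right],\qquad\tau(\xi)\equiv\int\Gamma\,dt=\int\frac{d\bar T}{\bar T}\frac{\Gamma}{H}\,.
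\end{equation}

The variation of $g_\star$ can only increase $\tau$. Indeed, Eq.~\eqref{eq:rate} gives $\Gamma(p,T)\geq(T/\bar T)\,\Gamma(p,\bar T)$. Counting the $\nu_R$ at their equilibrium density gives $H\leq1.66\,(g_\star+21/4)^{1/2}\,T^2/M_{\rm Pl}$. Finally, $(g_\star+21/4)\,g_\star^{-2/3}$ increases with $g_\star$ for $g_\star>21/2$. Together these imply
\begin{equation}
\frac\Gamma H\geq\frac{M_\star}{\bar T^2}\,\Gamma(\xi\bar T,\bar T)\,,\qquad M_\star\equiv\frac{M_{\rm Pl}}{1.66\sqrt{g_R+21/4}}\,.
\end{equation}
We insert Eq.~\eqref{eq:rate} and change variable from $\bar T$ to $w=s/(4\xi\bar T^2)$. This gives
\begin{equation}\label{eq:tauQ}
\tau(\xi)\geq\frac{M_\star}{8\pi^{3/2}\sqrt\xi}\int_0^\infty\frac{ds}{\sqrt s}\,\sigma_R(s)\,Q\!\left(\frac{s}{4\xi T_R^2}\right),\qquad
Q(w)\equiv\frac2{\sqrt\pi}\int_w^\infty du\,\sqrt u\,e^{-u}.
\end{equation}
For large $T_R$ the factor $Q$ tends to one, and
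\begin{equation}\label{eq:tau}
\tau(\xi)\geq\frac{M_\star\,I}{8\pi^{3/2}\sqrt\xi}\,,\qquad I\equiv\int_0^\infty\frac{ds}{\sqrt s}\,\sigma_R(s)\,.
\end{equation}
We use this limit in the main text. The corrections for finite $T_R$ are bounded in Appendix~\ref{app:TR}.

\subsection{Lower bound from analyticity}\label{sec:analytic}

Keeping only the reactions~\eqref{eq:channels}, with $d\sigma/dt=\sum|{\cal M}|^2/(16\pi s^2)$, we have
\begin{equation}\label{eq:I2}
I\geq\frac1\pi\sum_{k=1}^3\int_{{\rm channel}\ k}\frac{ds\,dt}{s^{5/2}}\,|s_1s_2|\left(|F_B|^2+3|F_W|^2\right).
\end{equation}
To relate this to $F_V(0)$, we need analytic discs that are centered on $s_k=0$ and whose boundaries lie entirely in the physical regions. The Auberson--Khuri parametrization provides them.

\subsubsection{Crossing-symmetric discs}

For $0<b<M^2$ and $|z|<1$, let $z_k=e^{2\pi ik/3}z$ and
\begin{equation}\label{eq:disc}
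s_k(z)=-\frac{b}{1+z_k+z_k^{-1}}=-b\,\frac{z_k-z_k^2}{1-z^3}\,.
\end{equation}
The second form shows that $\sum_ks_k=0$, that $s_k(0)=0$, and that $|s_k|\leq2b/|1-z^3|$.

The open disc lies in the domain of assumption (ii), for two reasons. First, $s_k\in[b,\infty)$ requires $z_k+z_k^{-1}\in[-2,-1)$, which is possible only for $|z|=1$. Second, one of the three $z_k$ has $|\arg z_k|\leq\pi/3$. For that one, ${\rm Re}(1+z_k+z_k^{-1})\geq2$, and hence $|s_k|\leq b/2$.

It follows that $G(z)=(1-z^3)^nF_V$ is analytic and bounded in the disc for some integer $n$. Denote the average over the unit circle by an overline. For a bounded analytic function, Jensen's inequality states that $\overline{\ln|G|}\geq\ln|G(0)|$~\cite{Rudin}. Since $\overline{\ln|1-z^3|}=0$, we obtain $\overline{\ln|F_V|}\geq\ln|C_V|$. The arithmetic mean is at least the geometric mean, so for any positive weight $W$ with an integrable logarithm,
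\begin{equation}\label{eq:szego}
\overline{W|F_V|^2}\geq|C_V|^2\exp\overline{\ln W}\,.
\end{equation}

The unit circle consists of three arcs, $z_k=-e^{i\varphi}$ with $|\varphi|<\pi/3$ and $k=1,2,3$. On the $k$-th arc,
\begin{equation}\label{eq:arc}
s_k=s=\frac b{2\cos\varphi-1}\,,\qquad
s_{j\neq k}=-\frac{b}{1+\cos\varphi\pm\sqrt3\sin\varphi}=-\frac s2\left(1\mp\sqrt3\tan\frac\varphi2\right).
\end{equation}
These are physical points of channel $k$, with scattering angle $\cos\Theta=\sqrt3\tan(\varphi/2)$. The map $(b,\varphi)\mapsto(s,\cos\Theta)$ is one-to-one, and
\begin{equation}\label{eq:jac}
ds\,dt=\frac s2\,ds\,d\cos\Theta=\frac{\sqrt3\,s^2}{4b\cos^2(\varphi/2)}\,db\,d\varphi\,.
\end{equation}

\subsubsection{Result for the optical depth}

We restrict Eq.~\eqref{eq:I2} to the region swept out by these circles. With Eq.~\eqref{eq:jac} it becomes
\begin{equation}\label{eq:IW}
I\geq2\int_0^{M^2}db\;\overline{W\left(|F_B|^2+3|F_W|^2\right)}\,,\qquad
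W=\frac{\sqrt3\,|s_1s_2|}{b\sqrt s\,[2\cos(\varphi/2)]^2}\,.
\end{equation}
Three averages are needed to apply Eq.~\eqref{eq:szego}. The zeros of $1+z_k+z_k^2$ lie on the unit circle, so $\overline{\ln|s_k|}=\ln b$ for each fixed $k$. Next,
\begin{equation}
\ell\equiv\overline{\ln[2\cos(\varphi/2)]}=\frac3\pi\int_0^{\pi/3}d\varphi\,\ln\left(2\cos\frac\varphi2\right)=\frac3\pi\,{\rm Cl}_2\!\left(\frac{2\pi}3\right)=0.6461\,,
\end{equation}
where ${\rm Cl}_2$ is the Clausen function. Finally, $2\cos\varphi-1=\cos(3\varphi/2)/\cos(\varphi/2)$, and $\ln[2\cos(3\varphi/2)]$ averages to zero on each arc. Hence $\overline{\ln s}=\ln b+\ell$.

Combining the three gives $\exp\overline{\ln W}=\sqrt{3b}\;e^{-5\ell/2}$. After the integration over $b$ we arrive at our first inequality,
\begin{equation}\label{eq:first}
I\geq c_0\,C^2M^3\geq0.271\,\frac{\mu_\nu^2M^3}{v^2}\,,\qquad c_0=\frac4{\sqrt3}\,e^{-5\ell/2}=0.459\,.
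\end{equation}
It involves no expansion in $s/M^2$. It also makes no reference to the spins or couplings of the new states, or to the number of subtractions. A sharp cut on Eq.~\eqref{eq:sigma-tree} would give $7/(9\pi)=0.248$ in place of $c_0$. Thus no analytic form factor can reduce $I$ even to the level of the sharp cut.

\subsection{Lower bound from unitarity}\label{sec:unitarity}

Eq.~\eqref{eq:first} counts only SM final states. In a weakly coupled completion the dipole amplitude is a loop effect, while the absorption of $\nu_R$ into the new particles occurs at tree level. Unitarity lets us include this absorption without knowing the model.

Consider the neutral components $\nu_L$ and $\Phi^0$ and the gauge field $\gamma=c_WB+s_WW^3$. Their form factor is $F_\gamma=c_WF_B+s_WF_W$, and Eq.~\eqref{eq:match} gives $|F_\gamma(0)|=\mu_\nu/(\sqrt2v)$. On the line $s_3=0$ the neutrino keeps its direction, and the spinor factor does not vanish. In channels 1 and 2 the amplitude on this line has modulus $2\sqrt2\,s\,|F_\gamma|$.

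In this subsection we assume in addition that $F_\gamma\to0$ as $|s_1|\to\infty$ at $s_3=0$. This means that the dipole is generated by the new states and has no pointlike remainder. Cauchy's theorem then gives
\begin{equation}\label{eq:sumrule}
F_\gamma(0)=\frac1\pi\int_{M^2}^\infty\frac{ds}s\left[\Delta_1(s)+\Delta_2(s)\right],
\end{equation}
where $2i\Delta_k$ is the discontinuity of $F_\gamma$ in $s_k$.

By unitarity, the absorptive part of a transition $i\to f$ is $\frac12\sum_X\int d\Pi_X\,{\cal M}^*_{f\to X}{\cal M}_{i\to X}$, where $d\Pi_X$ is the invariant phase space. The total cross sections satisfy $\sum_X\int d\Pi_X|{\cal M}_{i\to X}|^2=2s\,\sigma_i$. The Cauchy--Schwarz inequality therefore bounds the absorptive part by $s\sqrt{\sigma_i\sigma_f}$, that is,
\begin{equation}
8|\Delta_1|^2\leq\sigma_{\nu_R\gamma}\,\sigma_{\nu_L\Phi^0}\,,\qquad
8|\Delta_2|^2\leq\sigma_{\nu_R\overline\Phi^0}\,\sigma_{\nu_L\gamma}\,.
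\end{equation}
Here the photon has the helicity that gives total $|J_z|=1/2$. In line with assumption (i), the cross sections are those induced by the new sector. Eq.~\eqref{eq:sumrule} now yields
\begin{equation}\label{eq:mu-sigma}
\mu_\nu\leq\frac v{2\pi}\int_{M^2}^\infty\frac{ds}s\left[\sqrt{\sigma_{\nu_R\gamma}\,\sigma_{\nu_L\Phi^0}}+\sqrt{\sigma_{\nu_R\overline\Phi^0}\,\sigma_{\nu_L\gamma}}\,\right].
\end{equation}

Both components of $\overline\Phi$ absorb $\nu_R$ equally, so $\sigma_R\geq\sigma_{\nu_R\gamma}+2\sigma_{\nu_R\overline\Phi^0}$. The bracket is therefore at most $\sigma_R^{1/2}(\sigma_{\nu_L\Phi^0}+\frac12\sigma_{\nu_L\gamma})^{1/2}$. We write $s^{-1}=s^{-1/4}s^{-3/4}$ and apply the Cauchy--Schwarz inequality to the integral. This gives our second inequality,
\begin{equation}\label{eq:second}
I\geq\frac{4\pi^2}\kappa\,\frac{\mu_\nu^2M^3}{v^2}\,,\qquad
\kappa\equiv M^3\int_{M^2}^\infty\frac{ds}{s^{3/2}}\left(\sigma_{\nu_L\Phi^0}+\frac12\sigma_{\nu_L\gamma}\right).
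\end{equation}

The number $\kappa$ measures how strongly SM particles couple to the new sector, and it does not involve $\nu_R$. A $2\to2$ reaction with couplings of size $\lambda$ has a cross section of order $\lambda^4/(16\pi s)$. If we define $\lambda$ so that both cross sections in Eq.~\eqref{eq:second} lie below this value, then
\begin{equation}\label{eq:lambda}
\kappa\leq\frac{\lambda^4}{16\pi}\,.
\end{equation}
Resonances are better treated directly. For example, a singlet fermion of mass $M$ with Yukawa coupling $y$ to $L\Phi$ has $\sigma_{\nu_L\Phi^0}=\pi y^2\delta(s-M^2)$ and contributes $\pi y^2$ to $\kappa$. In Appendix~\ref{app:check} we verify Eq.~\eqref{eq:sumrule} and evaluate $\kappa$ in a one-loop model.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c}
\hline\hline
Treatment of the UV region & $I\,v^2/(\mu_\nu^2M^3)$\\ \hline
Tree-level amplitude with a sharp cut (estimate) & $0.146$\\
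Analyticity, arbitrary couplings & $\geq0.271$\\
Analyticity and unitarity & $\geq4\pi^2/\kappa$\\
The same, with cross sections below $\lambda^4/(16\pi s)$ & $\geq1984/\lambda^4$\\
\hline\hline
\end{tabular}
\caption{The moment $I$ of the $\nu_R$ absorption cross section, which fixes the optical depth through Eq.~\eqref{eq:tau}. The first two rows use the least favorable ratio $C_W/C_B$.}
\label{tab:I}
\end{table}

\subsection{Loops of light fermions}\label{sec:light}

In some models the loop that generates the NMM contains a SM fermion $f$, and $F_V$ has a cut far below $M^2$. The logarithmically enhanced terms of this kind come from the tensor operator in
\begin{equation}
{\cal L}\supset C_T^f\,(\overline{\nu_L}\sigma^{\alpha\beta}\nu_R)(\overline{f_L}\sigma_{\alpha\beta}f_R)+C_S^f\,(\overline{\nu_L}\nu_R)(\overline{f_L}f_R)+{\rm h.c.}
\end{equation}
At dimension six, gauge invariance allows this operator for charged leptons and down-type quarks~\cite{Biswas}. In the leading-logarithmic approximation and without QCD running, its contribution has magnitude~\cite{JMS}
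\begin{equation}\label{eq:mixing}
|\delta\mu_\nu|=\frac e{\pi^2}\Big|\sum_fN_fQ_f\,m_f\,C_T^f\ln\frac M{m_f}\Big|\,,
\end{equation}
where $N_f$ is the number of colors and $Q_f$ the charge.

The four-fermion amplitude produces $\nu_R$ by itself, and it has no light cut at leading order. We can therefore apply assumption (ii) and Sec.~\ref{sec:analytic} to it. Up to a phase it is an analytic function $P=4C_T^f(s_1-s_2)+C_S^fs_3+\dots$, and $N_f|P|^2$ replaces the right-hand side of Eq.~\eqref{eq:amp}. On the disc~\eqref{eq:disc},
\begin{equation}
P=-b\,\big(C_S^f\pm4\sqrt3\,i\,C_T^f\big)\,z+{\cal O}(z^2)\,,
\end{equation}
where the two signs correspond to the two ways of assigning $s_1$ and $s_2$. For at least one of them, the squared modulus of the bracket is $48|C_T^f|^2$ or more.

Jensen's inequality for $P/z$ then gives $\exp\overline{\ln|P|^2}\geq48\,b^2|C_T^f|^2$, in place of $16\,b^2C^2$ for the dipole. Hence $I\geq3c_0M^3\sum_fN_f|C_T^f|^2$, and
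\begin{equation}\label{eq:light}
|\delta\mu_\nu|\leq\frac e{\pi^2}\Big[\sum_fN_fQ_f^2\,m_f^2\ln^2\frac M{m_f}\Big]^{1/2}\left(\frac I{3c_0M^3}\right)^{1/2}.
\end{equation}
For $M=1$~TeV the square root of the sum is about 17~GeV. At equal $I$, this contribution is about a thousand times smaller than the moment allowed by Eq.~\eqref{eq:first}.

\section{NMM bounds from $\Delta N_{\rm eff}$}\label{sec:bounds}

For three flavors, Eq.~\eqref{eq:f} and entropy conservation give
\begin{equation}\label{eq:Neff}
\Delta N_{\rm eff}\geq\Delta N_{\rm th}\left(1-\langle e^{-\tau}\rangle\right),\qquad\Delta N_{\rm th}=3\left(\frac{43}{4g_R}\right)^{4/3},
\end{equation}
where $\langle\cdots\rangle$ is the normalized average with weight $\xi^3f_F(\xi)$.

This average can be bounded in closed form. Let $\xi_0^2=\langle\xi^2\rangle=310\pi^2/147$, so that $\xi_0=4.562$. Eq.~\eqref{eq:tau} reads
\begin{equation}
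\tau(\xi)\geq\tau_0\sqrt{\frac{\xi_0}\xi}\geq\tau_0\left(1-\frac12\ln\frac\xi{\xi_0}\right),\qquad\tau_0=\frac{M_\star I}{8\pi^{3/2}\sqrt{\xi_0}}\,.
\end{equation}
For $\tau_0\leq4$ the function $x^{\tau_0/4}$ is concave, and therefore
\begin{equation}
\langle e^{-\tau}\rangle\leq e^{-\tau_0}\big\langle(\xi^2/\xi_0^2)^{\tau_0/4}\big\rangle\leq e^{-\tau_0}.
\end{equation}
For $\tau_0>4$, monotonicity gives $\langle e^{-\tau}\rangle\leq e^{-4}$. An observational limit $\Delta N_{\rm eff}<\delta$ thus implies
\begin{equation}\label{eq:Imax}
I<I_{\max}=\frac{8\pi^{3/2}\sqrt{\xi_0}}{M_\star}\,\tau_{\max}\,,\qquad\tau_{\max}=-\ln\left(1-\frac\delta{\Delta N_{\rm th}}\right),
\end{equation}
provided that $\delta<\Delta N_{\rm th}$ and $\tau_{\max}\leq4$.

\subsection{Results}

We take $\delta=0.107$, the 95\% C.L. limit obtained in Ref.~\cite{Goldstein} from primordial abundances, Planck, ACT, SPT and DESI. Tab.~\ref{tab:g} lists the bounds that follow from Eqs.~\eqref{eq:first}, \eqref{eq:second} and \eqref{eq:Imax}.

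\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$g_R$ & $\Delta N_{\rm th}$ & $\tau_{\max}$ & $I_{\max}\ [{\rm GeV}^{-1}]$ & From Eq.~\eqref{eq:first} & From Eq.~\eqref{eq:second}\\ \hline
106.75 & 0.1406 & 1.43 & $1.96\times10^{-16}$ & $7.1\times10^{-13}$ & $5.9\times10^{-14}\sqrt\kappa$\\
117 & 0.1244 & 1.97 & $2.82\times10^{-16}$ & $8.5\times10^{-13}$ & $7.1\times10^{-14}\sqrt\kappa$\\
124 & 0.1151 & 2.65 & $3.91\times10^{-16}$ & $1.0\times10^{-12}$ & $8.3\times10^{-14}\sqrt\kappa$\\
128 & 0.1103 & 3.50 & $5.23\times10^{-16}$ & $1.2\times10^{-12}$ & $9.6\times10^{-14}\sqrt\kappa$\\
\hline\hline
\end{tabular}
\caption{Consequences of $\Delta N_{\rm eff}<0.107$ for $T_R\gg M$. The last two columns are upper limits on $\mu_\nu$ in units of $({\rm TeV}/M)^{3/2}\mu_B$, rounded upward.}
\label{tab:g}
\end{table}

The new particles themselves contribute to $g_R$. We adopt $g_R\leq124$ as the benchmark, which accommodates the three-flavor model of Appendix~\ref{app:check}. For arbitrary couplings we find
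\begin{equation}\label{eq:bound1}
\mu_\nu<1.0\times10^{-12}\left(\frac{\rm TeV}M\right)^{3/2}\mu_B\,.
\end{equation}
By Appendix~\ref{app:TR}, this is weakened by less than 4\% for $T_R=10M$ and by less than 30\% for $T_R=3M$. If $T_R$ is well above the energies that saturate the sum rule~\eqref{eq:sumrule}, we also have
\begin{equation}\label{eq:bound2}
\mu_\nu<8.3\times10^{-14}\sqrt\kappa\left(\frac{\rm TeV}M\right)^{3/2}\mu_B
\leq1.2\times10^{-14}\,\lambda^2\left(\frac{\rm TeV}M\right)^{3/2}\mu_B\,.
\end{equation}
The light-fermion loops of Eq.~\eqref{eq:light} add at most about $10^{-15}\mu_B$ at $M=1$~TeV and $10^{-16}\mu_B$ at $M=5$~TeV. In models where these loops are the whole source of the NMM, those values are themselves the limits, at leading-logarithmic accuracy.

Tab.~\ref{tab:compare} compares these results with earlier ones. Eq.~\eqref{eq:bound1} is below the supernova limit for $M>1.7$~TeV. At $M=1$~TeV, Eq.~\eqref{eq:bound2} is below it for all $\kappa<33$. At $M=5$~TeV, close to the scale that Ref.~\cite{LiXu} estimated for a loop-induced moment of $10^{-12}\mu_B$, even the bound for arbitrary couplings is 30 times stronger than the result of that paper.

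\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline\hline
Probe & Limit on $\mu_\nu/\mu_B$ & Ref.\\ \hline
XENONnT & $6\times10^{-12}$ & \cite{XENON}\\
Red giants, three equal moments & $6.9\times10^{-13}$ & \cite{Capozzi}\\
SN 1987A, $\nu_e$ (90\% C.L.) & $4.8\times10^{-13}$ & \cite{Fiorillo}\\ \hline
$N_{\rm eff}$, decoupling & $2.7\times10^{-12}$ & \cite{LiXu}\\
$N_{\rm eff}$, production below 100 GeV & $2.6\times10^{-12}$ & \cite{Carenza}\\ \hline
$N_{\rm eff}$, arbitrary couplings, $M=1$ TeV & $1.0\times10^{-12}$ & Eq.~\eqref{eq:bound1}\\
$N_{\rm eff}$, arbitrary couplings, $M=5$ TeV & $9.0\times10^{-14}$ & Eq.~\eqref{eq:bound1}\\
$N_{\rm eff}$, $\lambda\leq1$, $M=1$ TeV & $1.2\times10^{-14}$ & Eq.~\eqref{eq:bound2}\\
$N_{\rm eff}$, $\lambda\leq1$, $M=5$ TeV & $1.1\times10^{-15}$ & Eq.~\eqref{eq:bound2}\\
\hline\hline
\end{tabular}
\caption{Upper limits on Dirac NMM. The last four rows assume $T_R\gg M$ and $g_R\leq124$.}
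\label{tab:compare}
\end{table}

The new data are necessary for these bounds, but by themselves they give only a small gain. With the photon-exchange rate one would estimate $\tau\approx6.47\,\alpha\mu_\nu^2M_\star T_{\max}$, where $T_{\max}$ is the highest temperature at which the vertex is pointlike. Taking $T_{\max}=M/10$ and $\tau<1.43$ gives about $2\times10^{-12}({\rm TeV}/M)^{1/2}\mu_B$.

For completeness, consider $T_c<T_R\ll M$, where Eq.~\eqref{eq:rate-tree} applies directly and $g_R=106.75$. Then $\tau\geq A\xi$ with $A=28M_\star C^2(T_R^3-T_c^3)/(9\pi^3)$, and
\begin{equation}
\langle e^{-A\xi}\rangle=\frac{720}{7\pi^4}\sum_{n=1}^\infty\frac{(-1)^{n+1}}{(n+A)^4}\,.
\end{equation}
Eq.~\eqref{eq:Neff} requires this to exceed $0.2387$, whereas it equals $0.2382$ at $A=0.415$. Hence $\mu_\nu<8.4\times10^{-14}\,[{\rm TeV}^3/(T_R^3-T_c^3)]^{1/2}\mu_B$. This is the usual scaling of UV freeze-in~\cite{Elahi,Caloni}, and it replaces Eq.~\eqref{eq:bound1} when the new states are too heavy to be reached.

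\subsection{Discussions}

Our limits require $\delta<\Delta N_{\rm th}$, and this is their main weakness. On the observational side, the variants of the analysis in Ref.~\cite{Goldstein} give $\delta$ between $0.088$ and $0.116$, all below $0.14$. Ref.~\cite{Akharman}, which omits ACT and SPT and treats nucleosynthesis differently, finds $N_{\rm eff}=3.065^{+0.078}_{-0.076}$. That result does not exclude three thermalized $\nu_R$, and with it one is left with decoupling limits of the type found in Refs.~\cite{LiXu,Carenza}. Eqs.~\eqref{eq:first} and \eqref{eq:second} do not depend on the data, and Eq.~\eqref{eq:Imax} can be reevaluated as $\delta$ changes.

On the theoretical side, $\Delta N_{\rm th}$ falls below $0.107$ for $g_R>131$. A large new sector or a late release of entropy therefore evades the limits, as does a low reheating temperature. All three flavors are also needed. If the moments are diagonal but unequal, Eq.~\eqref{eq:bound1} applies to the smallest of them. New states at or below the electroweak scale are outside our scope. The stellar limits do not depend on the thermal history, so the two kinds of bound remain complementary.

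Eq.~\eqref{eq:rate} uses Boltzmann statistics and vacuum cross sections. Each reaction in Eq.~\eqref{eq:channels} contains exactly one SM fermion, whose Fermi factor reduces the integrand by at most a factor of two. All other quantum-statistical factors increase it. Exact statistics can therefore weaken Eq.~\eqref{eq:bound1} by at most $\sqrt2$. We expect a much smaller effect, since the correct target distributions multiply $\tau$ by $\zeta(5/2)=1.34$ for bosons and by $0.87$ for fermions. Thermal masses should also matter little. At $\xi=4$, about 90\% of the contribution of a given $s$ to Eq.~\eqref{eq:tau} is generated at $T<\sqrt s/2$.

Finally, Eq.~\eqref{eq:bound2} with $\lambda\sim1$ reaches the level of the naturalness estimate of Ref.~\cite{Bell}, but the two have different logical status. The neutrino mass is a sum of terms that can cancel, through tuning or through a symmetry. The quantity $I$ is a sum of cross sections, in which no cancellation is possible.

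\section{Conclusion}\label{sec:conclusion}

We have shown that the production of $\nu_R$ at the scale where a Dirac NMM is generated is bounded from below by the moment itself. The optical depth is controlled by one moment $I$ of the absorption cross section. Analyticity gives $I\geq0.271\,\mu_\nu^2M^3/v^2$. Unitarity and an unsubtracted dispersion relation give $I\geq4\pi^2\mu_\nu^2M^3/(\kappa v^2)$, where $\kappa$ involves only the cross sections of SM particles.

For three equal moments, $T_R\gg M\gg v$ and $g_R\leq124$, the limit $\Delta N_{\rm eff}<0.107$ implies $\mu_\nu<1.0\times10^{-12}({\rm TeV}/M)^{3/2}\mu_B$ for arbitrary couplings. The coefficient drops to $1.2\times10^{-14}$ for cross sections of perturbative size. If this limit on $\Delta N_{\rm eff}$ holds up, a flavor-universal Dirac moment near the present laboratory sensitivity would point to light new physics, a low reheating temperature, or substantial extra entropy.

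\appendix

\section{Finite reheating temperature}\label{app:TR}

At finite $T_R$, the factor $Q$ in Eq.~\eqref{eq:tauQ} hides the amplitude at $s\gg T_R^2$. We show here that a large amplitude in that region has little effect on Eq.~\eqref{eq:bound1}. The only extra input is a very weak bound, $\sigma\leq\sigma_{\max}$, on the summed cross section of the reactions~\eqref{eq:channels}.

Let $s_\xi=4\xi T_R^2$ and $S=w_0s_\xi$, with $w_0\geq1$ and $S\geq M^2$. Define
\begin{equation}
h(s)=\begin{cases}s/s_\xi&(s\leq S)\,,\\ w_0+\ln(s/S)&(s>S)\,.\end{cases}
\end{equation}
Shifting the integration variable in the definition of $Q$ shows that $Q(w)\geq e^{-w}$. Therefore
\begin{equation}\label{eq:tail}
I_\xi\equiv\int\frac{ds}{\sqrt s}\,\sigma\,Q(s/s_\xi)\geq\int\frac{ds}{\sqrt s}\,\sigma\,e^{-h}-2e^{-w_0}\sqrt S\,\sigma_{\max}\,.
\end{equation}

To the last integral we apply Eq.~\eqref{eq:szego} with weight $We^{-h}$. On each arc, concavity gives $2\cos\varphi-1\geq1-3|\varphi|/\pi$. By Eq.~\eqref{eq:arc}, the fraction of the circle on which $s>s'$ is thus at most $\min(1,b/s')$. It follows that
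\begin{equation}
\overline h\leq\int_0^\infty ds'\,h'(s')\min\left(1,\frac b{s'}\right)=\frac b{s_\xi}\left(1+\frac1{w_0}+\ln\frac Sb\right)\leq D\equiv\frac{M^2}{s_\xi}\left(2+\ln\frac S{M^2}\right).
\end{equation}
Eq.~\eqref{eq:first} is therefore replaced by
\begin{equation}\label{eq:finite}
I_\xi\geq e^{-D}c_0\,C^2M^3-2e^{-w_0}\sqrt S\,\sigma_{\max}\,.
\end{equation}

We take $w_0=50$ and the generous value $\sigma_{\max}=10^3/M^2$. A larger value can be compensated by raising $w_0$, which enters $D$ only logarithmically. We keep the modes with $1/2<\xi<100$. The others carry less than $0.0014$ of the weight in Eq.~\eqref{eq:Neff}, and dropping them raises $\tau_{\max}$ by less than 1\% for $g_R\leq124$. For $M\geq1$~TeV and $T_R\leq10M$, the last term of Eq.~\eqref{eq:finite} is below $6\times10^{-19}~{\rm GeV}^{-1}$, a few per mille of $I_{\max}$.

The exponent $D$ is largest at $\xi=1/2$. There it equals $0.056$ for $T_R=10M$ and $0.49$ for $T_R=3M$. The limit on $\mu_\nu$ scales as $e^{D/2}$, so it is weakened by less than 4\% and 30\%, respectively.

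\section{A check of the sum rule at one loop}\label{app:check}

Add to the SM one singlet Dirac fermion $\psi$ per flavor and a singlet scalar $\eta$, both of hypercharge $-1$, and a scalar doublet $\chi$ of hypercharge $1/2$. All have mass $m$, so that $M=2m$, and $g_R=123.25$. The couplings are
\begin{equation}
{\cal L}\supset y_R\,\overline{\psi_L}\nu_R\,\eta+y_L\,\overline L\chi\,\psi_R+a\,\eta^*\chi^\dagger\tilde\Phi+{\rm h.c.}
\end{equation}

We first compute the moment directly. A loop of a fermion and a scalar of unit charge gives~\cite{Leveille}
\begin{equation}
\mu_\nu=\frac{e\,y_Ly_R\,m_\psi}{16\pi^2}\int_0^1\frac{x\,dx}{x\,m_\psi^2+(1-x)\,m_s^2}\,.
\end{equation}
In our model the scalar line contains one insertion of the mixing term $av/\sqrt2$, which amounts to a derivative with respect to $m_s^2$. Using $\int_0^1x(1-x)\,dx=1/6$, we find
\begin{equation}\label{eq:direct}
|F_\gamma(0)|=\frac{\mu_\nu}{\sqrt2v}=\frac{e\,y_Ly_R\,a}{192\pi^2m^3}\,.
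\end{equation}

We now evaluate Eq.~\eqref{eq:sumrule}. The cut in channel 1 is $\nu_R(p)\gamma(k)\to\psi(q_1)\eta^*(q_2)\to\nu_L(p)\Phi^0(k)$. Let $D_i=2k\cdot q_i$, so that $D_1+D_2=s$ and $D_2=2p\cdot q_1$. Up to phases, the two tree amplitudes are
\begin{equation}\label{eq:trees}
{\cal M}_1=e\,y_R\,\overline u(q_1)\left[\frac{\slashed\epsilon\slashed k}{D_1}-\frac{2q_1\cdot\epsilon}{D_1}+\frac{2q_2\cdot\epsilon}{D_2}\right]u_R(p)\,,\qquad
{\cal M}_2=\frac{y_La}{D_2}\,\overline u_L(p)\,u(q_1)\,.
\end{equation}
In their product, chirality selects the mass term of the $\psi$ spin sum. The last two terms of ${\cal M}_1$ drop out because $\overline u_L(p)u_R(p)=0$. What remains is $e\,y_Ly_R\,a\,m\,\overline u_L\slashed\epsilon\slashed k\,u_R/(D_1D_2)$.

The phase space is $dx/(8\pi)$, where $x=D_2/s$ lies between $(1\pm\beta)/2$ and $\beta=(1-M^2/s)^{1/2}$. Define $Y=\ln[(1+\beta)/(1-\beta)]$. Comparing with the amplitude $2F_\gamma\overline u_L\slashed k\slashed\epsilon\,u_R$ gives
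\begin{equation}
|\Delta_1|=\frac{e\,y_Ly_R\,a\,m}{4}\int\frac{dx}{8\pi s^2x(1-x)}=\frac{e\,y_Ly_R\,a\,m}{16\pi s^2}\,Y\,.
\end{equation}
The equal-mass loop is symmetric under $s_1\leftrightarrow s_2$, so $\Delta_2=\Delta_1$. With $r=M^2/s$, an integration by parts gives
\begin{equation}\label{eq:ints}
\int_0^1dr\,r^n\,Y=\frac1{n+1}\int_0^1\frac{r^n\,dr}{\sqrt{1-r}}=\frac\pi3,\ \frac23,\ \frac{3\pi}{20}\qquad\text{for }n=\frac12,\ 1,\ \frac32\,.
\end{equation}
The case $n=1$ yields
\begin{equation}
\frac2\pi\int_{M^2}^\infty\frac{ds}s\,|\Delta_1|=\frac{e\,y_Ly_R\,a\,m}{8\pi^2M^4}\times\frac23=\frac{e\,y_Ly_R\,a}{192\pi^2m^3}\,.
\end{equation}
This agrees with Eq.~\eqref{eq:direct}, which confirms the normalization of the sum rule and the absence of a subtraction in this model.

The same amplitudes determine $\kappa$. Summed over spins, $|{\cal M}_2|^2=y_L^2a^2/D_2$. The reaction $\nu_L\gamma\to\psi\chi$ is described by ${\cal M}_1$ with $y_R\to y_L$ and the opposite chirality. Summing its square over both photon helicities gives the upper bound $2e^2y_L^2s/D_1$. Hence
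\begin{equation}
\sigma_{\nu_L\Phi^0}=\frac{y_L^2a^2\,Y}{16\pi s^2}\,,\qquad\sigma_{\nu_L\gamma}\leq\frac{e^2y_L^2\,Y}{8\pi s}\,,\qquad
\kappa\leq y_L^2\left(\frac{3a^2}{320M^2}+\frac{e^2}{48}\right),
\end{equation}
where the last step uses Eq.~\eqref{eq:ints}. For $y_L\leq1$ and $a\leq M$ we have $\kappa<0.0115$, and Eq.~\eqref{eq:bound2} gives $\mu_\nu<9\times10^{-15}({\rm TeV}/M)^{3/2}\mu_B$.

\end{document}
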